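\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ir}{\mathtt{CER}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Asymptotically optimal multi-Pauli compilation of fermionic circuits for limited connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limited connectivity is a major source of CNOT gates in circuits for fermionic simulation. We present a multi-Pauli compilation method that needs no Clifford databases and whose worst-case CNOT count is optimal among Pauli networks, up to a constant factor, on lattices of any dimension $D$. The input consists of rotations generated by products of at most $d$ Majorana operators on $N$ modes, for a fixed $d\ge3$. It is divided into layers of $m$ rotations whose internal order is free. The method uses $O(w^{1/D})$ CNOTs per rotation, where $w=\min\{N,(N^d/m)^{1/(d-1)}\}$. For a Trotter step with $M\ge N$ two-electron terms, this gives $O(M^{2/3}N^{4/3})$ CNOTs on every connected graph and $O(M^{5/6}N^{2/3})$ on square and heavy-hexagonal lattices. At intermediate densities these bounds are polynomially smaller than those of Steiner synthesis and of swap networks. We prove a matching lower bound for random inputs, valid for all Pauli networks and all fermion-to-qubit mappings. It includes the case of a fixed order, $m=1$.
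\end{abstract}

\section{Introduction}

Before a quantum algorithm can run, it has to be compiled into gates that the device supports. On many devices two-qubit gates are the noisiest operations and act only along the edges of a sparse graph, such as a path or a square or heavy-hexagonal lattice. The number of CNOTs along such edges is therefore a basic measure of the quality of a compiler.

The simulation of fermions is one of the main uses of such compilers. Trotter steps, unitary coupled cluster ansatze~\cite{peruzzo} and ADAPT-VQE ansatze~\cite{adapt} are all sequences of rotations generated by products of a few Majorana operators, usually two or four. A fermion-to-qubit (F2Q) mapping turns each product into a Pauli string. In ADAPT-VQE the order of the rotations is prescribed. Within a first-order Trotter step, including a Trotterized coupled cluster operator, it is commonly left to the compiler~\cite{ogorman,rustiq}.

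The simplest method, Steiner synthesis, implements the rotations one at a time along trees in the hardware graph. For $M$ rotations on $N$ modes it uses $O(MN)$ CNOTs on a path. With a mapping adapted to the hardware it uses $O(M\sqrt N)$ CNOTs on a two-dimensional lattice~\cite{bonsai,treespilation,vmpe}. Recent fermionic routing schemes permute all modes of a square lattice in optimal depth~\cite{li,aigner}. A general permutation still takes $O(N\sqrt N)$ gates, which again amounts to $O(\sqrt N)$ gates per rotation.

Pauli networks avoid undoing the Clifford gates after each rotation~\cite{lazy,rustiq}. Glos and Salehi~\cite{gs} developed this idea into a multi-Pauli framework for limited connectivity. They take a list of consecutive Pauli strings spanned by $k$ generators, compress it onto $k$ qubits with precomputed Clifford databases, and implement it there. Their benchmarks show savings over Steiner synthesis and lazy synthesis. Their databases reach $k=4$, and they leave open both the use of larger lists and a better way to select the lists. They also show that $M$ distinct strings need at least $(M-3N)/4$ CNOTs.

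A different line of work treats dense inputs. Swap networks on a path implement all terms of degree $d$, in an order of their own choosing, with $O(N^d)$ gates~\cite{kivlichan,ogorman}; see~\cite{fisher,gao} for recent variants. Routing of commuting two-qubit gates on grids has also been studied as a function of their density~\cite{dragoi}. To our knowledge, the best bound so far for an arbitrary set of $M$ terms on a $D$-dimensional lattice is
\begin{equation}\label{eq:old}
O\bigl(\min\{MN^{1/D},\,N^d\}\bigr).
\end{equation}
Connectivity-dependent lower bounds are known for related tasks, such as CNOT circuit synthesis~\cite{wu} and stabilizer measurement~\cite{delfosse}. They do not settle whether~\eqref{eq:old} can be improved.

In this paper we determine the optimal CNOT count of fermionic Pauli networks on lattices, up to a constant factor. We give a compression procedure that works for all list sizes at once and uses no databases, together with a rule for selecting the lists. When the order is free, the result improves on~\eqref{eq:old} by a power of $N$ whenever $N^{1+\varepsilon}\le M\le N^{d-\varepsilon}$; see Table~\ref{tab:main}. We then prove that no Pauli network does better, whatever Clifford circuits and F2Q mapping it uses. The same theorem shows that for a fixed random order only a constant-factor improvement over Steiner synthesis is possible.

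\begin{table}[t]
\centering\small
\begin{tabular}{@{}llcccc@{}}
\toprule
&&\multicolumn{2}{c}{Path}&\multicolumn{2}{c}{Square or heavy-hexagonal}\\
Order&Terms&Earlier&This paper&Earlier&This paper\\
\midrule
free&$M$&$\min\{MN,N^4\}$&$M^{2/3}N^{4/3}$&$\min\{M\sqrt N,N^4\}$&$M^{5/6}N^{2/3}$\\
free&$N^2$&$N^3$&$N^{8/3}$&$N^{5/2}$&$N^{7/3}$\\
free&$N^3$&$N^4$&$N^{10/3}$&$N^{7/2}$&$N^{19/6}$\\
fixed&$M$&$MN$&$MN$&$M\sqrt N$&$M\sqrt N$\\
\bottomrule
\end{tabular}
\caption{Worst-case CNOT counts for $d=4$, up to constant factors, for $M$ between a large constant multiple of $N$ and $N^4$. Earlier entries are upper bounds. Entries from this paper are both upper and lower bounds for Pauli networks.}
\label{tab:main}
\end{table}

Several ingredients come from classical computing. The compiler simulates the hierarchical memory model~\cite{hmm} with the move-to-front rule~\cite{st}, using groups of doubling size as in~\cite{iacono}. The lists follow the Morton order, familiar from cache-oblivious algorithms~\cite{morton,frigo}. The lower bound draws on the partition method of Hong and Kung~\cite{hk}, on counting arguments for sparse matrices~\cite{bender}, and on randomly shifted grids~\cite{arora}. Those memory arguments track individual data items, whereas a Clifford circuit can store arbitrary products of them. Our proof therefore tracks subspaces, and it does so at all length scales together to avoid a logarithmic loss.

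Sec.~\ref{sec:cer} sets up the model and the basic circuits. Sec.~\ref{sec:main} describes the compiler and states the results, and Sec.~\ref{sec:discussion} discusses their scope. The proofs of the theorems are in the appendices.

\section{Clifford Executive Representation of fermionic programs}\label{sec:cer}

We consider $N$ modes on $N$ qubits, and write $n=2N$ and $[n]=\{0,\dots,n-1\}$. An \emph{F2Q mapping} is a list of pairwise anticommuting Hermitian Pauli strings $\gamma_0,\dots,\gamma_{n-1}$, where $\gamma_{2j},\gamma_{2j+1}$ belong to mode $j$. A \emph{term} is a nonempty set $T\subseteq[n]$ of at most $d$ indices, for a fixed $d\ge2$. It stands for the rotation $\exp(i\theta\Gamma_T)$, where $\Gamma_T$ is Hermitian and proportional to $\prod_{a\in T}\gamma_a$.

We identify subsets of $[n]$ with vectors in $\F_2^n$. The commutation matrix of the $\gamma_a$ has zeros on the diagonal and ones elsewhere. Since $n$ is even, it is its own inverse over $\F_2$. Hence $T\mapsto\Gamma_T$ is a linear bijection onto the Pauli strings modulo phases, and commutation is a nondegenerate bilinear form on $\F_2^n$ that does not depend on the mapping.

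A \emph{program} is a sequence of \emph{layers}, each a list of at most $n^d$ terms with angles. The compiler may choose the order inside each layer. A fixed ansatz has layers of size one, and a Trotter step with free order is a single layer.

Following~\cite{lazy,gs}, if $\mathcal C$ is the Clifford circuit applied so far, the three \emph{registers} of qubit $q$ hold
\[
\ir_{q,P}=\mathcal C^\dagger P_q\,\mathcal C,\qquad P\in\{X,Y,Z\}.
\]
Up to phases, the $Y$-register is the product of the other two, and a one-qubit Clifford gate permutes the registers of its qubit. A CNOT with control $c$ and target $t$ multiplies $\ir_{t,Z}$ by $\ir_{c,Z}$ and $\ir_{c,X}$ by $\ir_{t,X}$. When a register holds $\pm\Gamma_T$, a one-qubit rotation \emph{executes} $T$.

A \emph{Pauli network} for a program on a graph $G$ is a sequence of one-qubit Clifford gates, CNOTs on edges of $G$, and one-qubit rotations that execute the terms. We only require that anticommuting terms from different layers are executed in the order of their layers. The network is \emph{reset} if its Clifford gates multiply to the identity. Steiner synthesis, lazy synthesis, swap networks with term-by-term rotations, and the multi-Pauli methods of~\cite{gs} all produce Pauli networks. Our upper bounds are for reset networks, while our lower bounds do not require resetting.

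We call $G$ a \emph{$D$-dimensional lattice} if, for a constant $\kappa\ge1$,
\begin{enumerate}
\item $G$ is a connected subgraph of the grid $\{0,\dots,s-1\}^D$ with $s^D\le\kappa N$, and
\item there is a qubit $o$ that has at least $i$ qubits within distance $\kappa i^{1/D}$, for all $1\le i\le N$.
\end{enumerate}
A path has $D=1$. Square, hexagonal and heavy-hexagonal patches of bounded aspect ratio have $D=2$. All constants below depend only on $d$, $D$ and $\kappa$.

The bound $M\le3N+4K$ of~\cite{gs}, for $M$ distinct terms and $K$ CNOTs, holds because there are $3N$ registers and each CNOT changes four of them. We will need a local counterpart.

\begin{lemma}\label{lem:local}
Let $Q$ be a set of qubits. Suppose that a contiguous part of a Pauli network contains $x$ CNOTs with exactly one endpoint in $Q$. Then the terms executed on $Q$ in this part contain at most $d(2|Q|+x)$ distinct indices.
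\end{lemma}
\begin{proof}
Consider the span of everything held so far, during this part, by the registers of $Q$. Initially its dimension is $2|Q|$. Gates inside $Q$ or outside $Q$ do not enlarge it, and a CNOT with one endpoint in $Q$ adds at most one generator. So the executed terms span a space of dimension at most $2|Q|+x$. Choose a basis among these terms. Every executed term is a sum of basis terms, so all its indices occur in the basis terms.
\end{proof}

\subsection{Special-purpose Clifford circuits}\label{sec:special}

The compiler starts from a mapping whose operators are ordered by cost. We use a Bravyi--Kitaev type mapping on a spanning tree, in the spirit of~\cite{bk,havlicek,bonsai}. The construction is in Appendix~\ref{app:mapping}.

\begin{lemma}\label{lem:mapping}
Let $G$ be a $D$-dimensional lattice, or let $G$ be any connected graph and $D=1$. There are pairwise anticommuting Hermitian Pauli strings $\mu_1,\dots,\mu_n$ such that each $\mu_i$ is supported on a connected set of $O(i^{1/D})$ qubits containing a common qubit $o$.
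\end{lemma}

We call $\mu_i$ the $i$-th \emph{slot}. Two kinds of circuits replace the Clifford databases.

\begin{enumerate}
\item \textbf{Implementation circuits.} Let a Pauli string be supported on a tree with $t$ qubits. One-qubit Clifford gates turn its letters into $Z$ and $I$. A leaf carrying $Z$ is cleared with one CNOT if its parent carries $Z$, and with two otherwise. Removing leaves in turn compresses the string onto one qubit. We rotate that qubit and undo the compression, for a total of at most $4(t-1)$ CNOTs. This is Steiner synthesis. By Lemma~\ref{lem:mapping}, a product of at most $d$ slots with numbers at most $i$ costs $O(i^{1/D})$ CNOTs.

\item \textbf{Exchange circuits.} For $i>1$, conjugation by the Clifford operation $\exp(\frac\pi4\mu_1\mu_i)$ sends $\mu_1\mapsto-\mu_i$ and $\mu_i\mapsto\mu_1$, and fixes all other slots. This is a Majorana swap, as used for instance in~\cite{fisher}. It is a Pauli rotation by a Clifford angle, so the first item implements it as a Clifford circuit with $O(i^{1/D})$ CNOTs.
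\end{enumerate}

\section{Multi-Pauli compilation}\label{sec:main}

\subsection{Pauli networks for a given order}\label{sec:order}

Suppose first that the terms are to be executed in the order $T_1,\dots,T_M$. Reading the indices of $T_1$, then those of $T_2$, and so on, gives a sequence of \emph{requests}. We keep all $n$ indices in a list, and move each requested index to its front. The \emph{age} of a request is the position of the index in the list just before this move. The \emph{working-set cost} of the order is
\begin{equation}
W=\sum_{\text{requests}}(\text{age})^{1/D}.
\end{equation}

Divide the slots into \emph{shells}, where shell $j$ consists of the slots numbered $2^j$ to $2^{j+1}-1$. The last shell may be incomplete. We choose the mapping so that the index at position $p$ of the initial list is represented by $\mu_p$. Between implementation circuits, the compiler maintains the following invariant:
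\begin{quote}
For each index $a$, the string $\mathcal C\gamma_a\mathcal C^\dagger$ is a slot up to sign. If $a$ is at position $p$ of the list, this slot is in the same shell as slot $p$.
\end{quote}
The procedure has three components.
\begin{enumerate}
\item \textbf{Compression.} Suppose that the requested index occupies slot $\sigma$ in shell $k$. If $k=0$, do nothing. Otherwise, for $1\le j<k$, let $\sigma_j$ be the slot of the index at list position $2^{j+1}-1$. Exchange slot $1$ with $\sigma_1,\dots,\sigma_{k-1},\sigma$, in this order.
\item \textbf{Implementation.} After the last request of a term, execute the term with an implementation circuit.
\item \textbf{Resetting.} After the last term, undo all exchanges in reverse order.
\end{enumerate}
In the language of~\cite{gs}, the $k$ most recently used Majorana operators always stay compressed in the first $2k$ slots, and this holds for every $k$ simultaneously. The Clifford frame only ever permutes the slots, so the remaining terms never become more complicated.

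\begin{theorem}\label{thm:ws}
Let $G$ and $D$ be as in Lemma~\ref{lem:mapping}. For every order of the terms, the procedure gives a reset Pauli network with $O(W)$ CNOTs.
\end{theorem}

Since no age exceeds $n$, this is always $O(MN^{1/D})$. The bound is smaller whenever the order tends to reuse recent modes.

\subsection{Selection of Pauli lists}\label{sec:lists}

Now let the order inside a layer be free. Write each term as a tuple $a_1\le\dots\le a_d$, repeating its last index if necessary. Interleave the binary digits of the mode numbers $\lfloor a_1/2\rfloor,\dots,\lfloor a_d/2\rfloor$, starting from the most significant ones. Sort the layer by the resulting integer, keeping the input order in case of a tie. In particular, the Majorana products that make up one single or double excitation stay together.

For every power of two $b\ge2$, the terms with the same value of $(\lfloor a_1/b\rfloor,\dots,\lfloor a_d/b\rfloor)$ are now consecutive. They form a Pauli list with at most $db$ generators, and these lists are nested as $b$ varies. In a layer of $m$ terms, an average list has about $m(b/n)^d$ members. This reaches the number of generators when $b$ is about
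\begin{equation}
w(m)=\min\Bigl\{n,\ \bigl(n^d/m\bigr)^{1/(d-1)}\Bigr\}.
\end{equation}
The next theorem shows that this scale bounds the cost of every input, however unevenly its terms are distributed.

\begin{theorem}\label{thm:upper}
Let $G$ and $D$ be as in Lemma~\ref{lem:mapping}, and let $(d-1)D>1$. For every program with layers of sizes $m_1,\dots,m_L$, a deterministic polynomial-time algorithm finds a reset Pauli network, without ancillas, whose CNOT count is
\[
O\Bigl(\sum_{l=1}^L m_l\,w(m_l)^{1/D}\Bigr).
\]
\end{theorem}

Theorems~\ref{thm:ws} and~\ref{thm:upper} are proved in Appendix~\ref{app:upper}. The condition $(d-1)D>1$ excludes only $d=2$, $D=1$. For quadratic terms on a path, the same bound already follows from Steiner synthesis when $m\le n$ and from the swap network of~\cite{kivlichan} when $m\ge n$.

If the input and output must be in the Jordan--Wigner mapping on a lattice, the conversion adds $O(N^{1+1/D})$ CNOTs; see Appendix~\ref{app:mapping}. This is absorbed by the bound of Theorem~\ref{thm:upper} once the program has at least $n$ terms.

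\subsection{Optimality}\label{sec:optimal}

The compiler above uses few of the available Clifford operations. One might hope to gain more from large databases, from a general Clifford frame, or from a mapping optimized for the input as in~\cite{treespilation}. For typical inputs, all of these together gain at most a constant factor.

\begin{theorem}\label{thm:lower}
There are constants $c,\lambda_0>0$ with the following property. Let $G$ be a $D$-dimensional lattice with $N$ sufficiently large, let $1\le m\le n^d$, and let $M=Lm\ge\lambda_0n$. Form a program of $L$ layers of size $m$ by drawing each term independently and uniformly from the $d$-element subsets of $[n]$. With probability at least $1-e^{-cN}$, every Pauli network for this program, under every F2Q mapping, has at least
\[
c\,M\,w(m)^{1/D}
\]
CNOTs.
\end{theorem}

The mapping may depend on the program, and resetting is not charged. Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the optimal cost per rotation is $\Theta(w(m)^{1/D})$, both in the worst case and for random programs.

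The two extreme layer sizes give a provable separation from earlier compilers. Take $M$ random terms, with $\lambda_0n\le M\le n^d$. By the case $m=1$, any method that keeps their input order up to commutation needs $\Omega(MN^{1/D})$ CNOTs. This includes the methods of~\cite{gs} with databases of any size. If the same terms may be reordered, Theorem~\ref{thm:upper} saves a factor of order $(M/N)^{1/((d-1)D)}$.

Structured inputs can be much cheaper than random ones. For a single layer, the working-set cost still captures the optimum of each individual input, up to a logarithmic factor and an additive term.

\begin{theorem}\label{thm:instance}
Let $G$ be a $D$-dimensional lattice, and consider any single layer of distinct terms. If it has a Pauli network with $K$ CNOTs under some F2Q mapping, then its terms have an order with
\[
W=O\bigl(K\log N+N^{1+1/D}\bigr).
\]
\end{theorem}

By Theorem~\ref{thm:ws}, our compiler attains this CNOT count when it is given that order. Theorems~\ref{thm:lower} and~\ref{thm:instance} are proved in Appendix~\ref{app:lower}.

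\section{Discussion}\label{sec:discussion}

We have determined, up to a constant factor, the CNOT cost of Pauli networks for products of boundedly many Majorana operators on lattices. The result covers every density and every layer size, from a fixed order to a free one. It answers both questions of~\cite{gs} for this class of inputs. Compression needs no databases for any list size. List selection yields a polynomial saving when layers are large, and at most a constant factor for a fixed random order.

The results have definite limits. They are asymptotic: we have not optimized the constants, and we make no claim about performance at the sizes benchmarked in~\cite{gs}. Reordering noncommuting terms changes the product formula, so the polynomial saving applies where that freedom is acceptable, as it must be for swap networks. The lower bound concerns Pauli networks. It does not apply to methods that change the generators, such as low-rank factorizations~\cite{motta}.

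Several questions remain. Our circuits are essentially sequential, and it would be useful to combine their gate count with optimal depth. Theorem~\ref{thm:instance} proves that a good order exists but does not find it efficiently. Finally, the databases of~\cite{gs} could be used in the innermost shells, where they might lower the constants.

\paragraph{Data and code availability}
All results are analytical. No data or code were produced.

\begin{thebibliography}{99}\small
\bibitem{peruzzo} A. Peruzzo et al., ``A variational eigenvalue solver on a photonic quantum processor,'' Nat. Commun. 5, 4213 (2014).
\bibitem{adapt} H. R. Grimsley, S. E. Economou, E. Barnes, and N. J. Mayhall, ``An adaptive variational algorithm for exact molecular simulations on a quantum computer,'' Nat. Commun. 10, 3007 (2019).
\bibitem{ogorman} B. O'Gorman, W. J. Huggins, E. G. Rieffel, and K. B. Whaley, ``Generalized swap networks for near-term quantum computing,'' arXiv:1905.05118.
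\bibitem{rustiq} T. Goubault de Brugi\`ere and S. Martiel, ``Faster and shorter synthesis of Hamiltonian simulation circuits,'' arXiv:2404.03280.
\bibitem{bonsai} A. Miller, Z. Zimbor\'as, S. Knecht, S. Maniscalco, and G. Garc\'ia-P\'erez, ``The Bonsai algorithm: grow your own fermion-to-qubit mappings,'' arXiv:2212.09731.
\bibitem{treespilation} A. Miller, A. Glos, and Z. Zimbor\'as, ``Treespilation: architecture- and state-optimised fermion-to-qubit mappings,'' arXiv:2403.03992.
\bibitem{vmpe} R. Chakraborty et al., ``Scalable quantum circuit generation for iterative ground state approximation using Majorana Propagation,'' arXiv:2603.23444.
\bibitem{li} D. Li, S. Xu, and Y. Ding, ``Asymptotically optimal depth fermionic permutation on 2D grid quantum architecture without ancillas,'' arXiv:2605.26041.
\bibitem{aigner} G. Aigner, B. Klaver, M. Lanthaler, and W. Lechner, ``Fermion lattices can be simulated by same-size qubit lattices with $O(1)$ interaction overhead,'' arXiv:2605.12600.
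\bibitem{lazy} S. Martiel and T. Goubault de Brugi\`ere, ``Architecture aware compilation of quantum circuits via lazy synthesis,'' arXiv:2012.09663.
\bibitem{gs} A. Glos and \"O. Salehi, ``A generic multi-Pauli compilation framework for limited connectivity,'' arXiv:2412.06909.
\bibitem{kivlichan} I. D. Kivlichan et al., ``Quantum simulation of electronic structure with linear depth and connectivity,'' Phys. Rev. Lett. 120, 110501 (2018).
\bibitem{fisher} D. E. Fisher, S. A. Fldzhyan, D. V. Minaev, S. S. Straupe, and M. Yu. Saygin, ``Improving fermionic variational quantum eigensolvers with Majorana swap networks,'' arXiv:2509.07855.
\bibitem{gao} X. Gao et al., ``Linear complexity fermionic simulation on quantum devices with hardware connectivity constraints,'' arXiv:2606.00982.
\bibitem{dragoi} S. Dr\u{a}goi and D. J. Egger, ``Efficient circuit transpilation of commuting gates on 2D grids,'' arXiv:2607.10274.
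\bibitem{wu} B. Wu et al., ``Optimization of CNOT circuits on limited connectivity architecture,'' arXiv:1910.14478.
\bibitem{delfosse} N. Delfosse, M. E. Beverland, and M. A. Tremblay, ``Bounds on stabilizer measurement circuits and obstructions to local implementations of quantum LDPC codes,'' arXiv:2109.14599.
\bibitem{hmm} A. Aggarwal, B. Alpern, A. K. Chandra, and M. Snir, ``A model for hierarchical memory,'' STOC (1987).
\bibitem{st} D. D. Sleator and R. E. Tarjan, ``Amortized efficiency of list update and paging rules,'' Commun. ACM 28, 202 (1985).
\bibitem{iacono} J. Iacono, ``Alternatives to splay trees with $O(\log n)$ worst-case access times,'' SODA (2001).
\bibitem{morton} G. M. Morton, ``A computer oriented geodetic data base and a new technique in file sequencing,'' IBM technical report (1966).
\bibitem{frigo} M. Frigo, C. E. Leiserson, H. Prokop, and S. Ramachandran, ``Cache-oblivious algorithms,'' FOCS (1999).
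\bibitem{hk} J.-W. Hong and H. T. Kung, ``I/O complexity: the red-blue pebble game,'' STOC (1981).
\bibitem{bender} M. A. Bender, G. S. Brodal, R. Fagerberg, R. Jacob, and E. Vicari, ``Optimal sparse matrix dense vector multiplication in the I/O-model,'' Theory Comput. Syst. 47, 934 (2010).
\bibitem{arora} S. Arora, ``Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems,'' J. ACM 45, 753 (1998).
\bibitem{bk} S. B. Bravyi and A. Yu. Kitaev, ``Fermionic quantum computation,'' Ann. Phys. 298, 210 (2002).
\bibitem{havlicek} V. Havl\'i\v{c}ek, M. Troyer, and J. D. Whitfield, ``Operator locality in the quantum simulation of fermionic models,'' Phys. Rev. A 95, 032332 (2017).
\bibitem{motta} M. Motta et al., ``Low rank representations for quantum simulation of electronic structure,'' npj Quantum Inf. 7, 83 (2021).
\end{thebibliography}

\appendix

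\section{The mapping}\label{app:mapping}

\begin{proof}[Proof of Lemma~\ref{lem:mapping}]
Take a breadth-first spanning tree rooted at $o$, and list the qubits $q_1=o,q_2,\dots,q_N$ by nondecreasing depth. For an arbitrary connected graph, choose any $o$ and use the Jordan--Wigner mapping along this list. Then $\mu_{2i-1}$ and $\mu_{2i}$ are supported on the connected set $\{q_1,\dots,q_i\}$, which proves the case $D=1$.

Now let $G$ be a $D$-dimensional lattice, so that $q_i$ has depth at most $\kappa i^{1/D}$. Let $\prec$ be the post-order of the tree. Let $F$ be the circuit that visits the non-root qubits in this order and applies a CNOT from each of them to its parent. It replaces every bit by the parity of its subtree. Define
\[
\mu_{2i-1}=F\Bigl(X_{q_i}\prod_{q\prec q_i}Z_q\Bigr)F^\dagger,\qquad
\mu_{2i}=F\Bigl(Y_{q_i}\prod_{q\prec q_i}Z_q\Bigr)F^\dagger.
\]
These are conjugates of Jordan--Wigner strings, so they anticommute pairwise.

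Let $\Pi$ be the tree path from $o$ to $q_i$. Up to a phase, each bracket is $X_{q_i}$ times the product of $Z$ over $\{q\prec q_i\}$ or over $\{q\preceq q_i\}$. Each of these two sets is a disjoint union of complete subtrees, whose roots lie on $\Pi$ or are children of qubits on $\Pi$. Conjugation by $F$ sends $X_{q_i}$ to the product of $X$ along $\Pi$. It sends the product of $Z$ over a complete subtree to $Z$ on the root of that subtree. Both strings are therefore supported on $\Pi$ together with the children of its qubits. This set is connected and has at most $(2D+1)|\Pi|=O(i^{1/D})$ qubits.
\end{proof}

To convert from a Jordan--Wigner mapping on a lattice, first permute the qubits so that the Jordan--Wigner order becomes $\prec$. The diameter is $O(N^{1/D})$, so this takes at most $N$ transpositions of $O(N^{1/D})$ CNOTs each. Then apply $F$, which has $N-1$ CNOTs. Every index now occupies a slot, and we order the initial list accordingly. None of our bounds depends on the initial list.

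\section{Cost of compression and list selection}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
The invariant holds initially. Consider a request of age $\rho$, with $2^k\le\rho<2^{k+1}$. By the invariant, the requested index occupies a slot $\sigma$ in shell $k$. If $k=0$, nothing changes, so let $k\ge1$.

Moving the index to the front shifts the list positions $1,\dots,\rho-1$ by one. Apart from the requested index, the only indices that must change shell are those at positions $2^{j+1}-1$ for $0\le j<k$. Each of them must pass from shell $j$ to shell $j+1$. The exchanges have exactly this effect: they move the contents of the slots along the cycle
\[
1\to\sigma_1\to\dots\to\sigma_{k-1}\to\sigma\to1.
\]
So the invariant is preserved. By Sec.~\ref{sec:special}, the exchanges cost $\sum_{j=1}^kO(2^{(j+1)/D})=O(\rho^{1/D})$ CNOTs.

After the requests of a term $T$, its indices are among the first $d$ in the list. They therefore occupy slots with numbers below $2d$. Hence $\mathcal C\Gamma_T\mathcal C^\dagger$ is, up to a phase, a product of at most $d$ such slots, and $T$ is executed with $O(1)$ CNOTs. The sign of the register is known and is absorbed into the angle. The implementation circuit leaves $\mathcal C$ unchanged. Every term has a request of age at least one, so these circuits cost $O(W)$ in total. Resetting at most doubles the count.
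\end{proof}

To estimate $W$, let $A(u)$ be the number of requests of age greater than $u$. The function $A$ is nonincreasing and vanishes for $u\ge n$. Moreover,
\begin{equation}\label{eq:integral}
W=\int_0^\infty A(u)\,\mathrm d\bigl(u^{1/D}\bigr).
\end{equation}
Suppose that the requests are divided into $R$ consecutive segments, each containing at most $u$ distinct indices. Within a segment, only the first request for each index can have age greater than $u$. Therefore
\begin{equation}\label{eq:segments}
A(u)\le Ru.
\end{equation}
Both formulas also hold for the requests of a single layer, regardless of what preceded it.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Sort each layer as in Sec.~\ref{sec:lists} and apply Theorem~\ref{thm:ws}. It suffices to show that a layer of $m$ terms contributes $O(mw^{1/D})$ to $W$, where $w=w(m)\ge1$. The layer has at most $dm$ requests, which settles the case $w=n$. In the remaining case $n^d=mw^{d-1}$.

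For $2d\le u<n$, let $b$ be the power of two with $db\le u<2db$. Then $2\le b\le n$. The sorted layer consists of at most
\[
\lceil n/b\rceil^d\le(2n/b)^d\le(4dn/u)^d
\]
consecutive lists, each containing at most $db\le u$ distinct indices. By~\eqref{eq:segments}, $A(u)\le(4d)^dn^du^{1-d}$. This also holds trivially for $u\ge n$. Split the integral~\eqref{eq:integral} at $u=2dw$, and use $A(u)\le dm$ on the first part. The contribution of the layer is at most
\[
dm(2dw)^{1/D}+(4d)^d\,n^d\,\frac{(2dw)^{1/D-(d-1)}}{(d-1)D-1}=O\bigl(mw^{1/D}\bigr).
\]
Sorting, updating the list and writing down the circuits take deterministic polynomial time.
\end{proof}

\section{Details on optimality}\label{app:lower}

Throughout this appendix $G$ is a $D$-dimensional lattice. Define $h$ by $s\le2^{h-1}<2s$, and put $v_j=2^{jD}$. Then
\begin{equation}\label{eq:vh}
n\le v_h\le4^D\kappa n.
\end{equation}

\subsection{Decomposition into cells}

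We first summarize a Pauli network by a tree that records which indices are used together.

\begin{lemma}\label{lem:cells}
Consider a contiguous part of a Pauli network with $K$ CNOTs, under any F2Q mapping. There is a random rooted tree, with its root on level $h$ and its leaves on level $0$, whose nodes are labelled by subsets of $[n]$ and which has the following properties.
\begin{enumerate}
\item The root has label $[n]$, and every other label is contained in the label of its parent.
\item Labels on level $j$ have at most $3dv_j$ elements.
\item Every executed term is assigned to a leaf whose label contains it.
\item The number $R_j$ of nodes on level $j$ satisfies $\E[R_jv_j]\le v_h+4K2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $G$ by a uniformly random vector in $\{0,\dots,2^{h-1}-1\}^D$, so that it lies in $\{0,\dots,2^h-1\}^D$. Subdivide this cube repeatedly into $2^D$ equal cubes. A cube on level $j$ has side $2^j$ and contains at most $v_j$ qubits. Let $K_j$ be the number of CNOTs whose endpoints lie in different cubes of level $j$. For $j<h$, each edge is separated with probability $2^{-j}$, so $\E K_j=K2^{-j}$.

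The nodes of the tree are \emph{cells}. A cell is a pair consisting of a cube and a contiguous interval of the gate sequence. The root is the whole cube with the whole sequence. Given a cell $(Q',I')$ on level $j+1$, consider each of the $2^D$ subcubes $Q$ of $Q'$. If $I'$ contains $x$ CNOTs with exactly one endpoint in $Q$, cut $I'$ into at most $1+x/v_j$ intervals, each containing at most $v_j$ of them. The resulting pairs $(Q,I)$ are the children of $(Q',I')$.

Label each non-root cell by the union of the terms executed in its cube during its interval. Every rotation belongs to exactly one cell on each level, and these cells are nested. This gives properties 1 and 3. Property 2 follows from Lemma~\ref{lem:local}, and from~\eqref{eq:vh} for the root.

For each cube, the intervals of its cells partition the gate sequence. Each of the $K_j$ separated CNOTs is counted for two cubes. Hence $R_j\le2^DR_{j+1}+2K_j/v_j$, that is,
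\[
R_jv_j\le R_{j+1}v_{j+1}+2K_j.
\]
Since $R_h=1$, we get $R_jv_j\le v_h+2\sum_{i=j}^{h-1}K_i$. Taking expectations gives property 4.
\end{proof}

\subsection{A single block of random terms}

In this subsection, a \emph{random block} is a list of $m$ independent, uniformly random $d$-element subsets of $[n]$. We assume that $\lambda_0n\le m\le n^d$, and that $\lambda_0$ and $N$ are sufficiently large.

The first lemma says that no cheap circuit executes a third of the block. A cheap circuit would have a tree with a short description, and there are too few short descriptions.

\begin{lemma}\label{lem:block}
There is a constant $c_0>0$ such that the following holds with probability at least $1-2^{1-m}$. Under every F2Q mapping, every contiguous part of a Pauli network that executes at least $m/3$ terms of the random block has more than $c_0m\,w(m)^{1/D}$ CNOTs.
\end{lemma}

\begin{proof}
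Put $w=w(m)$ and $\lambda=m/n$. Then $1\le w<n$, $w^{d-1}=n^d/m$ and $n/w\le\lambda$. Let $J$ be the largest integer with $v_J\le w$. Then $0\le J<h$ and $2^J>w^{1/D}/2$. Set
\[
\delta=\min\Bigl\{\frac1{4d\,2^D},\ \frac1{2^9(3d)^d}\Bigr\},\qquad c_0=\frac\delta{32}.
\]
Consider any part of a network with $K\le c_0mw^{1/D}$ CNOTs. Take its tree from Lemma~\ref{lem:cells} and discard the levels below $J$.

\emph{Step 1: the tree is small.} Let $S=\sum_{j=J}^{h-1}R_jv_j$. Property 4 gives
\[
\E S\le(h-J)v_h+8K2^{-J}.
\]
The second summand is at most $16Kw^{-1/D}\le\delta m/2$. For the first, \eqref{eq:vh} and $v_J>w/2^D$ give $2^{h-J}\le v_h/v_J\le8^D\kappa\lambda$. Therefore
\[
(h-J)v_h\le4^D\kappa n\log_2(8^D\kappa\lambda)\le\delta\lambda n/2=\delta m/2,
\]
provided that $\lambda_0$ is large enough. Fix an outcome of the tree with $S\le\delta m$.

\emph{Step 2: the tree has a short description.} Traverse the tree depth first. On entering a non-root node, write a $1$, followed by the indicator vector of its label within the label of its parent. On leaving it, write a $0$. A reader already knows the label of the parent, and hence the length of each indicator vector. So the string determines the labelled tree. A node on level $j$ uses at most $2+3dv_{j+1}\le4d\,2^Dv_j$ bits. The whole string has at most $4d\,2^DS\le m$ bits.

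\emph{Step 3: the tree covers few terms.} Say that a term is \emph{covered} if it is contained in a label on level $J$. By properties 1 and 3, every executed term is covered. A uniformly random $d$-element set lies in a given set of size $a$ with probability at most $(a/n)^d$. So it is covered by this fixed tree with probability at most
\[
R_J\Bigl(\frac{3dv_J}{n}\Bigr)^d\le\delta m\,(3d)^d\,\frac{v_J^{d-1}}{n^d}\le\delta(3d)^d\le2^{-9}.
\]

\emph{Step 4: the union bound.} Call a bit string \emph{admissible} if it has length at most $m$ and describes a tree that covers a uniformly random $d$-element set with probability at most $2^{-9}$. This notion does not depend on the block or on the mapping. There are fewer than $2^{m+1}$ admissible strings. A fixed one covers at least $m/3$ terms of the random block with probability at most $2^m(2^{-9})^{m/3}=2^{-2m}$. With probability at least $1-2^{1-m}$, no admissible string does so. On this event, Steps 1--3 show that no part with at most $c_0mw^{1/D}$ CNOTs executes $m/3$ terms of the block.
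\end{proof}

The second lemma will limit how far a compiler can move terms by commuting them.

\begin{lemma}\label{lem:span}
With probability at least $1-e^{-m/400}$, any $m/3$ or more terms of the random block span a subspace of $\F_2^n$ of dimension greater than $N$.
\end{lemma}

\begin{proof}
A subspace of dimension $r\le N$ projects injectively onto some $r$ coordinates, and projection does not increase Hamming weight. So the subspace contains at most $\sum_{i=0}^d\binom Ni$ vectors of weight $d$. The ratio of this number to $\binom{2N}d$ tends to $2^{-d}\le1/4$. For large $N$, a random term therefore lies in any fixed such subspace with probability at most $0.26$.

Suppose that the conclusion fails. Choosing a basis, we find a set $I$ of at most $N$ positions in the block such that at least $m/3-N\ge0.31m$ other terms lie in the span of the terms in $I$. Fix $I$ and condition on its terms. The other terms remain independent. By Hoeffding's inequality, the event has probability at most $e^{-2(0.05)^2m}=e^{-m/200}$. The number of choices for $I$ is at most $(em/N)^N$, which is at most $e^{m/400}$ when $\lambda_0$ is large enough. A union bound completes the proof.
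\end{proof}

\subsection{Programs with many layers}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda_0\ge1$ be large enough for Lemmas~\ref{lem:block} and~\ref{lem:span}. Put $g=\lceil\lambda_0n/m\rceil$, so that $g\le L$. Group the layers into $B=\lfloor L/g\rfloor$ consecutive blocks of $g$ layers, ignoring any layers left over. Each block has $m'=gm$ terms, and $Bm'\ge M/2$.

If $m\ge\lambda_0n$, then $m'=m$. Otherwise $\lambda_0n\le m'<2\lambda_0n\le n^d$ for large $N$, and $w(m')\ge n/(2\lambda_0)$. In both cases the two lemmas apply to blocks of size $m'$, and $w(m')\ge w(m)/(2\lambda_0)$.

Call a block \emph{good} if it satisfies the conclusions of both lemmas. A block fails to be good with probability at most $p=2^{1-m'}+e^{-m'/400}=e^{-\Omega(N)}$. By Markov's inequality, at least $B/2$ blocks are good with probability at least $1-2p$. Assume this event, and fix any mapping and any Pauli network for the program.

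List the terms of a block in the order of their execution. Call a term \emph{central} if at least $m'/3$ terms of the block come at or before it, and at least $m'/3$ come at or after it. Each block has more than $m'/3$ central terms.

We claim that, for any two good blocks, all central terms of the earlier block are executed before all central terms of the later one. Suppose instead that a central term $T'$ of the later block is executed before a central term $T$ of the earlier block. Let $V'$ be the span of the terms of the later block executed up to and including $T'$. Let $V$ be the span of the terms of the earlier block executed from $T$ onwards. Every generator of $V'$ is executed before every generator of $V$, against the order of their layers. So they commute, and $V$ is orthogonal to $V'$ under the commutation form. This form is nondegenerate, hence $\dim V+\dim V'\le2N$. But both dimensions exceed $N$ by Lemma~\ref{lem:span}, a contradiction.

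For each good block, take the part of the network from its first to its last central term. By the claim these parts are disjoint, and Lemma~\ref{lem:block} applies to each of them. The network therefore has at least
\[
\frac B2\,c_0\,m'\,w(m')^{1/D}\ge\frac{c_0}{8\lambda_0}\,M\,w(m)^{1/D}
\]
CNOTs.
\end{proof}

\subsection{Individual inputs}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Apply Lemma~\ref{lem:cells} to the whole network. Order the $M$ terms by the depth-first order of the leaves to which they are assigned. For every $j$, the nodes on level $j$ divide this order into at most $R_j$ consecutive segments, each containing at most $3dv_j$ distinct indices. By~\eqref{eq:segments}, $A(3dv_j)\le3dR_jv_j$.

The function $A$ is nonincreasing, is at most $dM$, and vanishes from $3dv_h$ onwards. So~\eqref{eq:integral} gives
\[
W\le dM(3d)^{1/D}+\sum_{j=0}^{h-1}3dR_jv_j\,(3dv_{j+1})^{1/D}
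=O\Bigl(M+\sum_{j=0}^{h-1}2^jR_jv_j\Bigr).
\]
By property 4, the last sum has expectation at most $2^hv_h+4Kh$, which is $O(N^{1+1/D}+K\log N)$. The terms are distinct, so $M\le3N+4K$. Some outcome of the tree therefore gives an order with the stated cost.
\end{proof}

\end{document}
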